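\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\VV}{\mathcal V}
\newcommand{\sE}{\mathsf E}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Decorrelation of sphere packings in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

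\begin{abstract}
Let $P_n$ be the set of centers of a lattice, periodic, or stationary random sphere packing of $\R^n$, with one center per unit volume and density at least $e^{-Cn}$. We prove that, as $n\to\infty$, the volumes of the balls centered at a random point and passing through the points of $P_n$ can only converge to a mixed Poisson process, and that the directions of the points in a ball of bounded volume become pairwise orthogonal. This establishes a form of the decorrelation principle of Torquato and Stillinger, with no assumption of disorder.
\end{abstract}


\maketitle

\section{Introduction}\label{sec1}

A basic way to probe a discrete set in Euclidean space is to drop a ball at random and record the points that it contains. In a fixed dimension the resulting statistics retain much of the geometry of the set, and they easily distinguish a crystal from a gas. In high dimensions most of this information is expected to disappear.

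The expectation has long been confirmed on average over the space of lattices. Rogers \cite{Ro} and Schmidt \cite{Sch} found Poisson laws for the points of a random lattice of large dimension. S\"odergren showed that the volumes determined by its shortest vectors converge to a Poisson process \cite{So1}, and that these vectors are nearly orthogonal \cite{So2}. The Poisson limit for random translates of random lattices was obtained by Alam, Ghosh and Han \cite{AGH}, and approximation in total variation was recently studied by Klartag \cite{Kl}. These results rest on mean value formulas, and do not apply to a given lattice. For the lattice $\mathbb Z^n$ and much larger balls, limit laws were found by Ji \cite{Ji}. For arbitrary arrangements of balls or spherical caps, the results known to us concern the proportion of space covered at least once \cite{EFR,HK}.

Torquato and Stillinger \cite[Section 4.3]{TS} conjectured a general \emph{decorrelation principle}: in a disordered sphere packing of high dimension, the correlations not imposed by a constraint vanish, and the higher correlations can be inferred from the density and the pair correlation. Zachary and Torquato \cite{ZT} extended the conjecture to periodic packings. It has been checked for particular families and tested numerically for extreme lattices; see \cite{AST}, where the problem of finding its range of validity is discussed. The principle has no single agreed formulation. Here we take it as a question about what is seen in a randomly placed ball that contains a bounded number of centers on average, and we determine all possible limits.

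We first fix some notation. Throughout, $P_n$ is a random locally finite subset of $\R^n$ whose law is invariant under translations, and whose intensity (the mean number of points per unit volume) is at most one. A lattice of covolume one, or a periodic set with one point per unit volume, becomes such a set after a uniformly distributed translation. The origin then plays the part of a random observer. Let $R=R_n\sim\sqrt{n/(2\pi e)}$ be the radius of the ball of volume one, and put
\[
v(x)=\Big(\frac{|x|}{R}\Big)^n,\qquad \hat x=\frac{x}{|x|},\qquad
\VV_n=\sum_{x\in P_n}\delta_{v(x)},\qquad N_n(V)=\VV_n([0,V]).
\]
Thus $N_n(V)$ counts the points of $P_n$ in the ball of volume $V$ around the observer. Our first result describes the angles between these points, and it needs no further hypothesis.

\begin{theorem}\label{T1.1}
Let $V,\eps>0$. With probability tending to one as $n\to\infty$, all $x,x'\in P_n$ with $v(x),v(x')\le V$ satisfy
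\[
|\ip{\hat x}{\hat x'}|<\eps\qquad\text{or}\qquad \ip{\hat x}{\hat x'}>1-\eps .
\]
\end{theorem}

The second alternative is excluded, for distinct points and small $\eps$, if there is a constant $c>0$ such that almost surely
\begin{equation}\label{1.1}
|x-x'|\ge c\sqrt n\qquad\text{for all distinct } x,x'\in P_n .
\end{equation}
For sets of intensity one, \eqref{1.1} says that $P_n$ is the set of centers of a packing of density at least $e^{-Cn}$ for some $C$. It holds for every saturated packing, whose density is at least $2^{-n}$.

A point process on $[0,\infty)$ is \emph{mixed Poisson} with rate $Z$ if, conditionally on the random variable $Z\ge0$, it is a Poisson process of constant intensity $Z$. Convergence of point processes means convergence in law for the vague topology. Since $\E N_n(V)\le V$, the sequence $(\VV_n)$ is tight.

\begin{theorem}\label{T1.2}
Assume \eqref{1.1}. Every subsequential limit of $\VV_n$ is a mixed Poisson process whose rate satisfies $\E Z\le1$. Conversely, every such process is the limit of $\VV_n$ for some sequence $(P_n)$ satisfying \eqref{1.1}.
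\end{theorem}

In particular, the distance to the nearest center determines all the other statistics. If $\PP(N_n(V)=0)\to\Psi(V)$ for every $V>0$, then $\Psi(V)=\E e^{-ZV}$ is completely monotone, $\VV_n$ converges, and
\[
\lim_{n\to\infty}\PP\big(N_n(V)=k\big)=\frac{(-V)^k}{k!}\,\Psi^{(k)}(V),\qquad k\ge0 .
\]
The only correlation that survives is a fluctuation of the local density. A single inequality for the pair correlation is enough to remove it.

\begin{corollary}\label{C1.3}
Assume \eqref{1.1} and that $P_n$ has intensity one. Suppose that for one value $V_0>0$ either
\[
\limsup_{n\to\infty}\E\big[N_n(V_0)(N_n(V_0)-1)\big]\le V_0^2
\quad\text{or}\quad
\limsup_{n\to\infty}\PP\big(N_n(V_0)=0\big)\le e^{-V_0}.
\]
Then $\VV_n$ converges to the Poisson process of intensity one.
\end{corollary}

When $P_n$ has a pair correlation function $g_2$, the first expectation is the integral of $g_2(x-x')$ over pairs of points in a ball of volume $V_0$. For lattices, the fluctuation of the density is removed by a condition on the dual lattice.

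\begin{corollary}\label{C1.4}
Let $L_n\subset\R^n$ be lattices of covolume one such that all nonzero vectors of $L_n$ and of its dual $L_n^*$ have length at least $c\sqrt n$. Let $P_n$ be a uniformly distributed translate of $L_n$. Then every subsequential limit of $\VV_n$ is a Poisson process of nonrandom intensity $\lambda\in[0,1]$.
\end{corollary}

Both extreme values occur. The value $\lambda=1$ is attained by suitably chosen lattices, by Siegel's mean value theorem, \cite{AGH} and Corollary \ref{C1.3}. The value $\lambda=0$ means that the ball is almost always empty. It is attained by $L_n=2L\oplus\frac12L$, with $L$ a lattice of the same kind in dimension $n/2$, since most points are then at squared distance at least $(\frac{17}{8}-o(1))R_n^2$ from $L_n$. We do not know whether intermediate values occur in Corollary \ref{C1.4}. We also stress that our results do not address the behavior of $g_2$ near the contact distance, nor the lower bound for the packing density conjectured in \cite{TS}.

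Moment methods are not available here, because already the second moment of $N_n(V)$ may be exponentially large. The proof uses only the first moment and the invariance under translations. It proceeds as follows.

\emph{Step 1.} We move the observer by a small Gaussian vector. The heights $-\ln v(x)$ then receive Gaussian increments, whose correlations are the cosines $\ip{\hat x}{\hat x'}$ (Section \ref{sec2}). This reduces Theorem \ref{T1.1} to a statement about the high points of a Gaussian family, Proposition \ref{P4.1}. Chatterjee \cite{Ch} and Ding, Eldan and Zhai \cite{DEZ} showed, in great generality, that there exist many nearly orthogonal high points. We need information on every pair of them.

\emph{Step 2.} In Section \ref{sec3} we show that two samples from a Gibbs measure in a strong Gaussian field have almost nonnegative inner product. The model for this is Talagrand's positivity principle for spin glasses \cite{Ta}, which is proved after a perturbation of the Hamiltonian. No perturbation is available in our setting, and we argue differently. Applied in the hyperplane orthogonal to one high point, positivity shows that among high points the relation of making an acute angle is transitive.

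\emph{Step 3.} Suppose that angles strictly between $0$ and $\frac\pi2$ occur. Ehrhard's inequality then provides a class of points in which every low point makes such an angle with a higher point of the class (Section \ref{sec4}). By Step 2, a low point of the class makes an acute angle with a point near the top. In Section \ref{sec5} we show that the bound on the first moment forbids this, which proves Theorem \ref{T1.1}.

\emph{Step 4.} Under \eqref{1.1} the increments of Step 1 are therefore asymptotically independent. The limiting process is invariant under independent Gaussian displacements, and such processes are mixed Poisson by an argument of Liggett \cite{Li}; see also \cite{RA}. This way of identifying an extremal process was used by Biskup and Louidor \cite{BL} for the Gaussian free field. Theorem \ref{T1.2} and its corollaries are deduced in Section \ref{sec6}.

\section{Preliminary estimates}\label{sec2}

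We write $t_-=\max\{-t,0\}$, and we say that a sequence of events holds \emph{with high probability} if its probability tends to one. The \emph{height} of $x\in\R^n\setminus\{0\}$ is $H(x)=-\ln v(x)$. The map $H$ sends Lebesgue measure to $e^{-h}dh$, so for measurable $f\ge0$
\begin{equation}\label{2.1}
\E\sum_{x\in P_n}f(H(x))\le\int_\R f(h)e^{-h}\,dh .
\end{equation}
Let $k_u(h,\cdot)$ be the normal density with mean $h-\frac u2$ and variance $u$. Expanding the square gives
\begin{equation}\label{2.2}
e^{-h}k_u(h,h')=e^{-h'}k_u(h',h).
\end{equation}
In particular $k_u$ preserves the measure $e^{-h}dh$.

Let $g$ be a standard Gaussian vector in $\R^n$, independent of $P_n$, and put
\[
y_u=\frac{R\sqrt u}{n}\,g .
\]
By stationarity, $P_n-y_u$ has the same law as $P_n$.

\begin{lemma}\label{L2.1}
Let $0<u\le\ln n$, where $u$ may depend on $n$.

{\em (i)} With high probability, every $x\in P_n$ with $|H(x)|\le\ln n$ satisfies
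\begin{equation}\label{2.3}
H(x-y_u)=H(x)+\sqrt u\,\ip{g}{\hat x}-\frac u2+O(n^{-1/4}),
\end{equation}
and the unit vector in the direction of $x-y_u$ is $\hat x+O(n^{-1/4})$.

{\em (ii)} Let $K>0$ be fixed, and let $b\ge K+2$, where $b$ may depend on $n$. The expected number of $x\in P_n$ with $|H(x-y_u)|\le K$ and $|H(x)+\frac u2|>b$ is at most
\[
\frac{e^Ku}{(b-K-1)^2}+o(1).
\]
\end{lemma}

\begin{proof}
Suppose that
\begin{equation}\label{2.4}
|H(x)|\le\ln n,\qquad |\ip g{\hat x}|\le\ln n,\qquad \big||g|^2-n\big|\le n^{2/3}.
\end{equation}
Then $R/|x|=1+O(n^{-1}\ln n)$, and
\[
H(x-y_u)-H(x)=-\frac n2\ln\Big(1-\frac{2R\sqrt u}{n|x|}\ip g{\hat x}+\frac{R^2u}{n^2|x|^2}|g|^2\Big).
\]
Expanding the logarithm gives \eqref{2.3}. Also $|y_u|/|x|=O(\sqrt{u/n})$. By \eqref{2.1}, the expected number of points with $|H(x)|\le\ln n$ is at most $n$. Hence with high probability all of them satisfy \eqref{2.4}, and (i) follows.

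Condition on $g$ and replace $x$ by $x+y_u$. The expectation in (ii) is then seen to be at most
\[
\int_{|H(x)|\le K}\PP\big(|H(x+y_u)+\tfrac u2|>b\big)\,dx .
\]
The domain of integration has volume at most $e^K$. By \eqref{2.3} for $-g$, the integrand is at most $\PP(\sqrt u\,|\ip g{\hat x}|>b-K-1)+o(1)$, uniformly in $x$. Chebyshev's inequality completes the proof.
\end{proof}

\section{Positivity of inner products}\label{sec3}

Consider a finite family of vectors $z_i\in\R^d$ with $|z_i|\le1$, weights $\mu_i>0$, and a number $\tau>0$. For $w\in\R^d$ let
\[
F(w)=\ln\sum_j\mu_je^{\ip w{z_j}},\qquad \gamma_i(w)=\mu_ie^{\ip w{z_i}-F(w)} .
\]
The Gibbs measure is $G(i)=\gamma_i(\tau g)$, where $g$ is a standard Gaussian vector in $\R^d$.

\begin{proposition}\label{P3.1}
There is a function $\delta(\tau)$, tending to $0$ as $\tau\to\infty$, such that for all $d$, $(z_i)$ and $(\mu_i)$
\begin{equation}\label{3.1}
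\E\sum_{i,j}G(i)G(j)\ip{z_i}{z_j}_-\le\delta(\tau).
\end{equation}
\end{proposition}

Take any sequence of such data, indexed by $n$, with $\tau\to\infty$. In this section $\lim$ denotes the limit in $n$ along a fixed nonprincipal ultrafilter. It suffices to show that the left side of \eqref{3.1} has limit zero.

Put $T=\tau^2$ and realize $\tau g$ as $W_T$, where $W$ is a Brownian motion in $\R^d$. Let $\sigma$ be a random index whose conditional law given $W$ is $G$. For $0\le u\le T$, let $\FF_u$ be the $\sigma$-algebra generated by $(W_r)_{r\le T-u}$.

Let $\HH$ be the ultraproduct of the spaces of square integrable $\R^d$-valued functions of $(W,\sigma)$. Its elements are the sequences $\zeta=(\zeta_n)$ with $\sup_n\E|\zeta_n|^2<\infty$, modulo null sequences, and it is a Hilbert space for $(\zeta,\xi)=\lim\E\ip{\zeta_n}{\xi_n}$. The conditional expectations
\[
\sE'=\E[\,\cdot\mid W],\qquad \sE_u=\E[\,\cdot\mid\FF_u,\sigma]\quad(u\ge0\text{ fixed})
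\]
induce orthogonal projections of $\HH$. The projections $\sE_u$ decrease with $u$, so they converge strongly to an orthogonal projection $\sE_\infty$. The element $z=(z_\sigma)$ of $\HH$ is fixed by all $\sE_u$, and hence by $\sE_\infty$.

Let $\BB\subset\HH$ consist of the elements having a representative with $|\zeta_n|\le2$. This set is closed, because the nearest point map onto a ball is $1$-Lipschitz, and it is preserved by all the projections above. Define
\[
\NN(\zeta)=\lim\E\sum_jG(j)\ip{\zeta_n}{z_j}_-,\qquad
\DD=\{\zeta\in\BB:\NN(\zeta)=0\}.
\]
The functional $\NN$ is subadditive and $\NN(\zeta)\le\|\zeta\|$. It is therefore continuous, and $\DD$ is closed.

\begin{lemma}\label{L3.2}
The set $\DD$ is preserved by $\sE'$ and by $\sE_\infty$.
\end{lemma}

\begin{proof}
As $G$ is a function of $W$, Jensen's inequality gives $\NN(\sE'\zeta)\le\NN(\zeta)$.

Fix $u$, and put $G_u(i)=\gamma_i(W_{T-u})$ and $B=W_T-W_{T-u}$. Then
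\[
\frac{G(i)}{G_u(i)}=\frac{e^{\ip B{z_i}}}{\sum_jG_u(j)e^{\ip B{z_j}}} .
\]
Since $B$ is independent of $G_u$, we obtain, using Jensen's inequality in the first line,
\[
\begin{split}
\E\sum_i\frac{G(i)^2}{G_u(i)}&\le\E\sum_{i,j}G_u(i)G_u(j)e^{2\ip B{z_i-z_j}}\le e^{8u},\\
\E\sum_i\frac{G_u(i)^2}{G(i)}&=\E\sum_{i,j}G_u(i)G_u(j)e^{\ip B{z_j-z_i}}\le e^{2u}.
\end{split}
\]
By the Cauchy--Schwarz inequality, arbitrary random variables $f_j\in[0,2]$ satisfy $\lim\E\sum_jG(j)f_j=0$ if and only if they satisfy $\lim\E\sum_jG_u(j)f_j=0$. So $\DD$ does not change when $G$ is replaced by $G_u$ in the definition of $\NN$. Since $G_u$ is $\FF_u$-measurable, Jensen's inequality shows that $\sE_u$ preserves $\DD$. Now let $u\to\infty$.
\end{proof}

The next lemma uses the drift of a conditioned Brownian motion, often called the F\"ollmer drift \cite{Fo}.

\begin{lemma}\label{L3.3}
We have $z-\sE_\infty\sE'z\in\DD$.
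\end{lemma}

\begin{proof}
Put $\zeta=z-\sE'z\in\BB$, so that the element in question is $\sE_\infty\zeta$. It has the representative
\[
\zeta_n=z_\sigma-\nabla F(W_T)=\nabla\ln\gamma_\sigma(W_T).
\]
Let $h_i(r,w)=\E[\gamma_i(W_T)\mid W_r=w]$. Conditionally on $\sigma=i$, the law of $W$ has density proportional to $\gamma_i(W_T)$ with respect to Wiener measure. By Girsanov's theorem, under this law $W$ is a Brownian motion with the added drift $\nabla\ln h_i(r,W_r)$. Differentiating under the expectation gives
\[
\nabla\ln h_\sigma(T-s,W_{T-s})=\sE_s\zeta_n .
\]
Fix $u$ and set $A_u=\int_0^u\sE_s\zeta_n\,ds$. It follows that $W_T-A_u-W_{T-u}$ is a centered Gaussian vector with covariance $u$ times the identity, independent of $\FF_u$. Thus $W_T-A_u$ and $W_T$ have the same conditional law given $\FF_u$. The function $F$ is $1$-Lipschitz, so by the Gaussian Poincar\'e inequality its variance under this law is at most $u$. Therefore
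\[
\E\Big|\ln\sum_jG(j)e^{-\ip{A_u}{z_j}}\Big|=\E\big|F(W_T-A_u)-F(W_T)\big|\le2\sqrt u .
\]
Jensen's inequality and the bound $e^{t_-}\le1+e^{-t}$ give
\[
\sum_jG(j)\ip{A_u}{z_j}_-\le\ln\Big(1+\sum_jG(j)e^{-\ip{A_u}{z_j}}\Big),
\]
and hence $\NN(A_u/u)\le(\ln2+2\sqrt u)/u$.

For $u_0\le s\le u$ we have $\|\sE_s\zeta_n-\sE_u\zeta_n\|_2\le\|\sE_{u_0}\zeta_n-\sE_u\zeta_n\|_2$. Consequently
\[
\|A_u/u-\sE_u\zeta\|\le\frac{4u_0}{u}+\|\sE_{u_0}\zeta-\sE_u\zeta\| .
\]
Letting $u\to\infty$ and then $u_0\to\infty$, we see that $A_u/u\to\sE_\infty\zeta$ in $\HH$. Hence $\NN(\sE_\infty\zeta)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3.1}]
Let $\sQ=\sE_\infty\sE'$. By von Neumann's theorem \cite{vN}, the powers of a product of two orthogonal projections converge strongly to the projection onto the intersection of their ranges. Thus $\sQ^kz$ tends to an element $\bar z$ with $\sE'\bar z=\bar z$. We may represent it by functions $\bar z_n$ of $W$ alone, with $|\bar z_n|\le1$. By Lemmas \ref{L3.2} and \ref{L3.3}, $\NN$ vanishes on each term of
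\[
z-\sQ^kz=\sum_{l=0}^{k-1}\sQ^l(z-\sQ z).
\]
Therefore $z-\bar z\in\DD$.

Consider the closed cone $\DD^*=\{\xi\in\HH:(\xi,\zeta)\ge0\text{ for all }\zeta\in\DD\}$. It contains $\sE'z=\big(\sum_jG(j)z_j\big)$, by the definition of $\DD$. It is preserved by $\sE'$ and $\sE_\infty$, since these operators are self-adjoint and preserve $\DD$. Hence $\bar z\in\DD^*$. If we multiply $z_\sigma-\bar z_n$ by the indicator of the event $\ip{z_\sigma-\bar z_n}{\bar z_n}<0$, we obtain another element of $\DD$. Pairing it with $\bar z$ gives
\begin{equation}\label{3.2}
\lim\E\ip{z_\sigma-\bar z_n}{\bar z_n}_-=0 .
\end{equation}
Finally,
\[
\ip{z_i}{z_j}=\ip{z_i-\bar z_n}{z_j}+\ip{z_j-\bar z_n}{\bar z_n}+|\bar z_n|^2 .
\]
So the limit of the left side of \eqref{3.1} is at most the sum of $\NN(z-\bar z)$ and the limit in \eqref{3.2}, both of which vanish.
\end{proof}

\section{Gaussian families and ascending chains}\label{sec4}

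For each $n$, let $I$ be a finite set, let $(e_i)_{i\in I}$ be unit vectors in a Euclidean space with standard Gaussian vector $g$, and let $t>0$ and $(a_i)_{i\in I}$ be real numbers. We suppress the dependence on $n$, and put
\[
X_i=t\ip g{e_i}-a_i,\qquad q_{ij}=\ip{e_i}{e_j}.
\]
We assume that, as $n\to\infty$,
\begin{equation}\label{4.1}
t\to\infty,\qquad \max_{i\in I}\Big|\frac{a_i}{t^2}-1\Big|\to0,\qquad \sum_{i\in I}\PP(0\le X_i\le1)=O(1).
\end{equation}
Nothing is assumed about the correlations $q_{ij}$. The following statement will be proved in Section \ref{sec5}.

\begin{proposition}\label{P4.1}
Assume \eqref{4.1}, and fix $K,\eps>0$. With high probability, all $i,j\in I$ with $X_i,X_j\ge-K$ satisfy $|q_{ij}|<\eps$ or $q_{ij}>1-\eps$.
\end{proposition}

We may suppose that $t\ge1$ and $\frac12\le a_i/t^2\le\frac32$. Let $w_i$ be the value at $0$ of the density $p_i$ of $X_i$. Then
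\begin{equation}\label{4.2}
p_i(x)=w_i\exp\Big(-\frac{a_ix}{t^2}-\frac{x^2}{2t^2}\Big)\le w_i\max\{e^{-x/2},e^{-3x/2}\},
\end{equation}
and $p_i\ge e^{-2}w_i$ on $[0,1]$. Hence there are constants $\Lambda$ and $C_K$, independent of $n$, such that
\begin{equation}\label{4.3}
\sum_iw_i\le\Lambda,\qquad \PP(|X_i|\le K)\le C_Kw_i,\qquad \PP\big(\max_iX_i>K\big)\le2\Lambda e^{-K/2}.
\end{equation}
By \eqref{4.2}, the expectation of $\sum_ie^{2X_i}\mathbf 1_{X_i\le K}$ is bounded for each $K$. Together with \eqref{4.3}, this shows that the random variables
\[
S=\sum_ie^{2X_i}
\]
are tight.

For $i,j\in I$ define
\begin{equation}\label{4.4}
Y_{ij}=X_j-q_{ij}X_i,\qquad S_i=\sum_je^{2Y_{ij}}\le e^{2|X_i|}S .
\end{equation}
Up to an additive constant, $Y_{ij}$ equals $t\ip g{e_j-q_{ij}e_i}$. The family $(Y_{ij})_{j\in I}$ is therefore independent of $X_i$.

\begin{lemma}\label{L4.2}
Fix $K,\eta>0$. With high probability, all $i,j,k\in I$ with $X_i,X_j,X_k\ge-K$ satisfy
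\[
q_{ij}\ge-\eta,\qquad q_{jk}\ge q_{ij}q_{ik}-\eta .
\]
\end{lemma}

\begin{proof}
The statement becomes stronger as $K$ grows, and $S$ is tight. It is therefore enough to show, for each $K$, that a violation occurs together with $S\le e^{2K}$ with probability $o(1)$. On the latter event, the indices in question have $|X_i|\le K$.

Apply Proposition \ref{P3.1} with $\tau=2t$, $z_i=e_i$ and $G(i)=e^{2X_i}/S$. The indices in question have $G(i)\ge e^{-4K}$. By Markov's inequality, the first inequality is violated with probability at most $e^{8K}\delta(2t)/\eta$.

Next fix $i$, and apply the proposition with $z_j=e_j-q_{ij}e_i$ and $G(j)=e^{2Y_{ij}}/S_i$. We find that
\[
\Xi_i=S_i^{-2}\sum_{j,k}e^{2Y_{ij}+2Y_{ik}}(q_{jk}-q_{ij}q_{ik})_-
\]
has expectation at most $\delta(2t)$. As $\Xi_i$ is independent of $X_i$, \eqref{4.3} gives
\[
\E\sum_i\mathbf 1_{|X_i|\le K}\,\Xi_i\le C_K\Lambda\,\delta(2t)=o(1).
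\]
If the second inequality is violated, then $Y_{ij},Y_{ik}\ge-2K$ and $S_i\le e^{4K}$, so that $\Xi_i\ge\eta e^{-16K}$. We conclude by Markov's inequality.
\end{proof}

Fix $\eps\in(0,\frac12)$, and write $i\sim j$ if $\eps\le q_{ij}\le1-\eps$. Given $J\subseteq I$, we call $i\in J$ a \emph{local maximum of $J$} if $X_j\le X_i$ for all $j\in J$ with $j\sim i$. We now construct a set that contains almost all related pairs near the top and has no low local maxima.

Let $\Phi$ be the standard normal distribution function. Ehrhard's inequality \cite{Eh} states that, for closed convex sets $A,A'$ of positive Gaussian measure and $0<r<1$,
\[
\Phi^{-1}\big(\PP(g\in rA+(1-r)A')\big)\ge r\,\Phi^{-1}\big(\PP(g\in A)\big)+(1-r)\,\Phi^{-1}\big(\PP(g\in A')\big).
\]
It implies that $x\mapsto\Phi^{-1}(\PP(M\le x))$ is concave whenever $M$ is a convex function of $g$. As in the work of Paouris and Valettas \cite{PV}, we use this to bound lower tails.

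\begin{lemma}\label{L4.3}
Fix $K>0$ and $\theta\in(0,1)$. There are nonrandom sets $J\subseteq I$, and a function $\beta(D)$ which is independent of $n$ and tends to $0$ as $D\to\infty$, with the following properties.

{\em (i)} The probability that $\max_kX_k\le K$, and that some pair $i\sim j$ with $X_i,X_j\ge-K$ is not contained in $J$, is at most $C_K\Lambda\theta$.

{\em (ii)} The probability that $J$ has a local maximum $i$ with $X_i<-D$ is at most $\beta(D)$.
\end{lemma}

\begin{proof}
For $J\subseteq I$ put
\[
M_i(J)=\max\{Y_{ij}:j\in J,\ j\sim i\},
\]
with $\max\emptyset=-\infty$. This variable is independent of $X_i$. Start from $J=I$. As long as some $i\in J$ has $\PP(|M_i(J)|\le2K)<\theta$, remove one such $i$, and denote by $J_i$ the set just before its removal. The procedure ends with a set $J$, possibly empty, such that
\begin{equation}\label{4.5}
\PP\big(|M_i(J)|\le2K\big)\ge\theta\qquad\text{for all }i\in J .
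\end{equation}

Suppose that the event in (i) occurs, and let $i$ be the member of the pair that was removed first. Then $j\in J_i$ and $Y_{ij}\ge-2K$, while $Y_{ik}\le2K$ for all $k$. Hence $|X_i|\le K$ and $|M_i(J_i)|\le2K$. For a given removed index $i$, this has probability at most $C_Kw_i\theta$. Summing over $i$ proves (i).

Now let $i\in J$. The variable $M_i(J)$ is a maximum of finitely many nonconstant affine functions of $g$. It has no atoms, and $f(x)=\Phi^{-1}(\PP(M_i(J)\le x))$ is a concave function with values in $[-\infty,\infty)$. By \eqref{4.5}, $f(-2K)\le\Phi^{-1}(1-\theta)$. Since $\Phi'\le1$, \eqref{4.5} also gives $f(2K)\ge f(-2K)+\theta$. By concavity,
\begin{equation}\label{4.6}
\PP\big(M_i(J)\le x\big)\le\Phi\Big(\Phi^{-1}(1-\theta)+\frac{\theta(x+2K)}{4K}\Big),\qquad x\le-2K .
\end{equation}
If $i$ is a local maximum of $J$ and $X_i<0$, then $Y_{ij}\le(1-q_{ij})X_i\le\eps X_i$ for all $j\in J$ with $j\sim i$. Thus $M_i(J)\le\eps X_i$. Using independence, \eqref{4.2} and \eqref{4.6}, we see that for $D\ge2K/\eps$ the probability in (ii) is at most
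\[
\Lambda\int_{-\infty}^{-D}e^{-3x/2}\,\Phi\Big(\Phi^{-1}(1-\theta)+\frac{\theta(\eps x+2K)}{4K}\Big)\,dx .
\]
The integral converges, since the second factor has Gaussian decay. This proves (ii).
\end{proof}

\section{Exclusion of intermediate angles}\label{sec5}

We keep the notation of Section \ref{sec4}, and again write $\lim$ for the limit in $n$ along a nonprincipal ultrafilter. For fixed $s>0$, let $\tilde g$ be an independent copy of $g$, and put
\[
g'=\rho g+\sqrt{1-\rho^2}\,\tilde g,\qquad \rho=e^{-s/(2t^2)} .
\]
Then $g'$ is a standard Gaussian vector. A prime on $X_i$, $Y_{ij}$, $S$ or $S_i$ means that it is computed from $g'$. We have
\begin{equation}\label{5.1}
X_i'=\rho X_i-(1-\rho)a_i+t\sqrt{1-\rho^2}\,\ip{\tilde g}{e_i},
\end{equation}
where $(1-\rho)a_i\to\frac s2$ uniformly in $i$, and $t\sqrt{1-\rho^2}\to\sqrt s$. An index near the top for $g$ thus has height about $-\frac s2$ for $g'$. We show that it is then not positively correlated with any index near the top. The uniformity in $\eta$ is essential for the application.

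\begin{lemma}\label{L5.1}
Fix $K,D>0$. Let $\pi(s,\eta)$ be the limit of the probability that there exist $i,j\in I$ with
\begin{equation}\label{5.2}
|X_i|\le K,\qquad -s\le X_i'\le-\frac s4,\qquad X_j'\ge-D,\qquad q_{ij}\ge\eta .
\end{equation}
Then $\sup_{\eta>0}\pi(s,\eta)\to0$ as $s\to\infty$.
\end{lemma}

\begin{proof}
For a family of events $(\mathcal E_i)_{i\in I}$, write $\nu\{\mathcal E_i\}=\lim\sum_iw_i\PP(\mathcal E_i)$. This is finitely additive, and at most $\Lambda$.

By \eqref{4.4}, the conditions \eqref{5.2} imply $Y_{ij}'\ge-D+q_{ij}s/4$ and $S_i'\le e^{2s}S'$. The family $(Y_{ij}')_j$ is independent of $X_i$, and it has the same law as $(Y_{ij})_j$. Since $S'$ is tight, a union bound over $i$ and \eqref{4.3} give
\begin{equation}\label{5.3}
\pi(s,\eta)\le C_K\sup_{U>0}\ \nu\Big\{S_i\le U,\ \ q_{ij}\ge\eta\text{ and }Y_{ij}\ge-D+\frac{q_{ij}s}{4}\text{ for some }j\Big\}.
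\end{equation}

Let $\kappa>0$. The function $U\mapsto\nu\{S_i\le U\}$ is nondecreasing and bounded. So there is $U_0$ such that
\begin{equation}\label{5.4}
\nu\{U_0<S_i\le U\}\le\kappa\qquad\text{for all }U .
\end{equation}
If $S_i\le U_0$, at most $U_0e^{2D}$ indices $j$ have $Y_{ij}\ge-D$. The monotone function
\[
\eta\longmapsto\lim\sum_iw_i\,\E\big[\mathbf 1_{S_i\le U_0}\,\#\{j:Y_{ij}\ge-D,\ q_{ij}\ge\eta\}\big]
\]
is therefore bounded, and has a finite limit as $\eta\downarrow0$. Hence there is $\eta_0>0$ such that
\begin{equation}\label{5.5}
\nu\{S_i\le U_0,\ \ \eta\le q_{ij}<\eta_0\text{ and }Y_{ij}\ge-D\text{ for some }j\}\le\kappa\qquad\text{for all }\eta>0 .
\end{equation}
Neither $U_0$ nor $\eta_0$ depends on $s$. Take $s$ so large that $e^{-2D+\eta_0s/2}>U_0$. If the event in \eqref{5.3} occurs with $S_i\le U_0$, then $e^{2Y_{ij}}\le U_0$ forces $q_{ij}<\eta_0$. That event is thus covered by the events in \eqref{5.4} and \eqref{5.5}. We obtain $\pi(s,\eta)\le2C_K\kappa$ for all $\eta>0$.
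\end{proof}

\begin{proof}[Proof of Proposition \ref{P4.1}]
We may assume $\eps<\frac12$. Correlations $q_{ij}\le-\eps$ are excluded by Lemma \ref{L4.2}. Suppose that the proposition fails. After passing to a subsequence, there is $\alpha>0$ such that, with probability at least $5\alpha$, some pair $i\sim j$ has $X_i,X_j\ge-K$.

Increase $K$ so that $\PP(\max_iX_i>K)\le\alpha$. Choose $\theta$ with $C_K\Lambda\theta\le\alpha$, let $J$ be given by Lemma \ref{L4.3}, and choose $D$ with $\beta(D)\le\alpha$. With probability at least $3\alpha$ there is an index $i_0\in J$ with $|X_{i_0}|\le K$. We select it as a function of $g$.

Let $s$ be large and fixed. By \eqref{5.1}, conditionally on $g$ the variable $X_{i_0}'$ is normal, with mean $X_{i_0}-\frac s2+o(1)$ and variance $s+o(1)$. For large $n$, it lies outside $[-s,-\frac s4]$ with probability at most $\alpha$. Apply Lemma \ref{L4.3} (ii) to $g'$. With probability at least $\alpha$, the index $i_0$ exists, we have $-s\le X_{i_0}'\le-\frac s4$, and $J$ has no local maximum for $X'$ below $-D$.

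On this event we can climb from $i_0$. There are indices $i_0\sim i_1\sim\dots\sim i_m$ in $J$ with
\[
-s\le X_{i_0}'<X_{i_1}'<\dots<X_{i_m}',\qquad X_{i_m}'\ge-D .
\]
These indices are distinct, so $m\le e^{2s}S'$. By tightness there is an integer $m_0\ge1$, depending on $s$ but not on $n$, such that $\PP(e^{2s}S'>m_0)\le\frac\alpha2$. Apply Lemma \ref{L4.2} to $g'$, with $s$ in place of $K$ and with $\eta=\eps^{m_0}/(2m_0)$. With high probability,
\[
q_{i_0i_{l+1}}\ge q_{i_0i_l}\,q_{i_li_{l+1}}-\eta\qquad(0\le l<m).
\]
When $m\le m_0$, induction gives $q_{i_0i_l}\ge\eps^l-l\eta\ge\frac12\eps^{m_0}$ for all $l\le m$. The pair $(i_0,i_m)$ then satisfies \eqref{5.2} with $\frac12\eps^{m_0}$ in place of $\eta$. Thus $\pi(s,\frac12\eps^{m_0})\ge\frac\alpha2$ for every large $s$, which contradicts Lemma \ref{L5.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.1}]
It suffices to prove the assertion for $P_n-y_u$, where $u=\ln n$. Condition on $P_n$, and set
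\[
I=\Big\{x\in P_n:\Big|H(x)+\frac u2\Big|\le u^{2/3}\Big\},\qquad t=\sqrt u,\qquad e_x=\hat x,\qquad a_x=\frac u2-H(x).
\]
Then $|a_x/t^2-1|\le u^{-1/3}$, and $X_x$ is the main term in \eqref{2.3}. By \eqref{2.1} and \eqref{2.2},
\[
\E\sum_{x\in I}\PP(0\le X_x\le1\mid P_n)\le\int_0^1e^{-h}\,dh<1 .
\]
Fix $K>\max\{1,\ln V\}$. Outside an event of probability at most $1/K$, the conditional sum is at most $K$. The convergence in Proposition \ref{P4.1} is uniform over families satisfying these bounds, because the proposition applies to every sequence of such families. So with probability at least $1-1/K-o(1)$, all $x,x'\in I$ with $X_x,X_{x'}\ge-K-1$ satisfy
\[
|\ip{\hat x}{\hat x'}|<\frac\eps2\qquad\text{or}\qquad\ip{\hat x}{\hat x'}>1-\frac\eps2 .
\]

With probability at least $1-e^{-K}$, no point of $P_n-y_u$ has height above $K$. By Lemma \ref{L2.1} with $b=u^{2/3}$, with high probability every $x\in P_n$ with $|H(x-y_u)|\le K$ lies in $I$ and has $X_x\ge-K-1$, and the direction of $x-y_u$ is $\hat x+o(1)$. The assertion therefore fails with probability at most $1/K+e^{-K}+o(1)$. Since $K$ can be taken arbitrarily large, the theorem follows.
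\end{proof}

\section{The limiting process}\label{sec6}

In this section we assume \eqref{1.1}. By \eqref{2.1}, the point processes $\Pi_n=\sum_{x\in P_n}\delta_{H(x)}$ on $\R$ are tight. We pass to a subsequence along which they converge to a process $\Pi$. Its intensity measure is at most $e^{-h}dh$. Sums and products over $\Pi$ are taken with multiplicity.

Let $\varphi:\R\to[0,1)$ be continuous with compact support. For fixed $s>0$ put
\[
\varphi_s(h)=\int_\R k_s(h,h')\varphi(h')\,dh',\qquad c_\varphi=\int_\R\varphi(h)e^{-h}\,dh,
\]
and define
\[
\Theta_{n,s}=\E\Big[\prod_{x\in P_n}\big(1-\varphi(H(x-y_s))\big)\ \Big|\ P_n\Big],\qquad
\Theta_s=\prod_{h\in\Pi}\big(1-\varphi_s(h)\big).
\]

\begin{lemma}\label{L6.1}
As $n\to\infty$, the variables $\Theta_{n,s}$ converge in law to $\Theta_s$.
\end{lemma}

\begin{proof}
Restrict the two products to the points with $|H(x)+\frac s2|\le b$, respectively $|h+\frac s2|\le b$. This changes them in $L^1$ by amounts that tend to zero when $n\to\infty$ and then $b\to\infty$. For the first product this follows from Lemma \ref{L2.1} (ii), and for the second from $\int\varphi_s(h)e^{-h}dh=c_\varphi<\infty$. We may therefore fix $b$ and work with the restricted products.

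The number of points involved is tight, and they all have length $(1+o(1))R$. By \eqref{1.1}, the cosines $\ip{\hat x}{\hat x'}$ of distinct points are bounded away from $1$. By Theorem \ref{T1.1}, their largest absolute value tends to zero in probability. So, conditionally on $P_n$, the Gaussian variables $\ip g{\hat x}$ have a covariance matrix that tends to the identity. By \eqref{2.3} and the uniform continuity of $\varphi$, the restricted version of $\Theta_{n,s}$ differs from
\[
\prod_{x\in P_n,\ |H(x)+s/2|\le b}\big(1-\varphi_s(H(x))\big)
\]
by a quantity tending to zero in probability. This product converges in law to the restricted version of $\Theta_s$, since $\Pi$ almost surely has no point at $-\frac s2\pm b$.
\end{proof}

The next step is the argument of Liggett \cite{Li}, which is short in our case.

\begin{lemma}\label{L6.2}
There are a random variable $Z\ge0$ with $\E Z\le1$ and a sequence $s_k\to\infty$ such that, for every $\varphi$, the variables $\Theta_{s_k}$ converge in law to $e^{-c_\varphi Z}$.
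\end{lemma}

\begin{proof}
Put $Z_s=\sum_{h\in\Pi}k_s(h,0)$. By \eqref{2.2}, $\E Z_s\le1$. Hence, along a sequence $s_k\to\infty$, the variables $Z_{s_k}$ converge in law to some $Z$ with $\E Z\le1$. Again by \eqref{2.2},
\[
\E\Big|\sum_{h\in\Pi}\varphi_s(h)-c_\varphi Z_s\Big|
\le\int_\R\varphi(h')e^{-h'}\,\big\|k_s(h',\cdot)-k_s(0,\cdot)\big\|_{L^1}\,dh'=O(s^{-1/2}).
\]
Moreover $\sup\varphi_s=O(s^{-1/2})$. Therefore $\ln\Theta_s+c_\varphi Z_s\to0$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.2}]
By stationarity, $\E\Theta_{n,s}=\E\prod_{h\in\Pi_n}(1-\varphi(h))$. Letting $n\to\infty$ and then $s=s_k\to\infty$, we obtain from the two lemmas
\[
\E\prod_{h\in\Pi}\big(1-\varphi(h)\big)=\E\exp\Big(-Z\int_\R\varphi(h)e^{-h}\,dh\Big)
\]
for every $\varphi$. These expectations determine the law of $\Pi$. It is therefore that of a Poisson process with random intensity $Ze^{-h}dh$, which the map $h\mapsto e^{-h}$ carries to a mixed Poisson process of rate $Z$ on $(0,\infty)$. Since $\PP(N_n(V)>0)\le V$, no points accumulate at $0$, and $\VV_n$ converges to this process on $[0,\infty)$.

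For the converse, let $Z\ge0$ with $\E Z\le1$. Take a Poisson process in $\R^n$ with random constant intensity $Z$. Its image under $v$ is mixed Poisson with rate $Z$. Following Mat\'ern \cite{Ma}, form $P_n$ by deleting every point that has another point within distance $R/2$. Then $P_n$ is stationary, has intensity at most one, and satisfies \eqref{1.1}. Given $Z$, the expected number of deleted points with $v(x)\le V$ is at most $2^{-n}Z^2V$. With high probability there are none, so $\VV_n$ has the required limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1.3}]
Let $Z$ be the rate of a subsequential limit. Under the first hypothesis the variables $N_n(V_0)$ are uniformly integrable, so $\E Z=1$, while Fatou's lemma gives $\E Z^2\le1$. Under the second, $\E e^{-ZV_0}\le e^{-V_0}\le e^{-V_0\E Z}$, so $\E Z=1$ and there is equality in Jensen's inequality. In both cases $Z=1$ almost surely.
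\end{proof}

\begin{proof}[Proof of Corollary \ref{C1.4}]
Write $P_n=L_n-y$, with $y$ uniform in $\R^n/L_n$. The function $f(y)=\prod_{x\in L_n}(1-\varphi(H(x-y)))$ on this torus takes values in $[0,1]$, and $\Theta_{n,s}$ is its convolution with the law of $y_s$. By Parseval's identity,
\[
\operatorname{Var}\Theta_{n,s}=\sum_{\xi\in L_n^*\setminus\{0\}}|\hat f(\xi)|^2\exp\Big(-\frac{4\pi^2sR^2|\xi|^2}{n^2}\Big)\le\exp\Big(-\frac{4\pi^2c^2sR^2}{n}\Big).
\]
Lemma \ref{L6.1} gives $\operatorname{Var}\Theta_s\le e^{-2\pi c^2s/e}$, and Lemma \ref{L6.2} then gives $\operatorname{Var}e^{-c_\varphi Z}=0$. Taking $\varphi\ne0$, we conclude that $Z$ is almost surely a constant, which lies in $[0,1]$.
\end{proof}

\end{document}
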